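\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\nk}{\mathfrak n}
\newcommand{\mk}{\mathfrak m}
\newcommand{\bk}{\mathfrak b}
\newcommand{\ck}{\mathfrak c}
\newcommand{\dk}{\mathfrak d}
\newcommand{\ek}{\mathfrak e}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\SOL}{\mathrm{SOL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Real}{Re}

\title{Fully left-orderable groups and the Identity Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

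\begin{document}

\begin{abstract}
A group is fully left-orderable if every subsemigroup omitting the identity lies in the positive cone of a left-order. In such a group the Identity Problem becomes a question about orders. We determine all fully left-orderable groups that are elementary amenable or linear: their finitely generated subgroups are the nilpotent-by-(free abelian) torsion-free groups of finite rank that satisfy two conditions on eigenvalues.

It follows that $\Aff_+(\Q)$ and the lattices $\SOL_T$ are fully left-orderable, answering questions of Bodart, Ciobanu and Metcalfe. It also follows that the property is not preserved by direct products, and that a metabelian group with the property need not embed in a divisible solvable one. This answers two questions from the problem list of Bludov, Glass, Kopytov and Medvedev.

In contrast, we construct a finitely generated, non-amenable, fully left-orderable group with decidable Identity Problem.
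\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper studies the groups in which left-orders detect exactly which subsemigroups contain the identity. The tools come from convex geometry, affine actions on the line, and nilpotent Lie algebras.

Write $S^+$ for the subsemigroup generated by a subset $S$ of a group $G$. The \emph{Identity Problem} for $G$ is to decide, for finite $S$, whether $e\in S^+$. The \emph{Left-Order Extension Problem} is to decide whether some left-order makes all elements of $S$ positive. If such an order exists, then $e\notin S^+$. The group is \emph{fully left-orderable} when the converse holds for every $S$. In the literature on right-orders these are the $(OR)^*$-groups; see~\cite{MR77,KM96} for background.

Rhemtulla~\cite{Rhe72} and Formanek~\cite{For73} proved that torsion-free locally nilpotent groups are fully left-orderable. Bodart, Ciobanu and Metcalfe~\cite{BCM} used this to pass between the two problems above and the Word Problem for a lattice-ordered group ($\ell$-group). They proved that the groups $\Z[\lambda^{\pm1}]\rtimes_\lambda\Z$, for rational $\lambda>1$, are also fully left-orderable, whereas the Klein bottle group and $\Z\wr\Z$ are not. They asked for further examples, and in particular about the group $\Aff_+(\Q)$ of increasing affine maps of $\Q$ and the groups $\SOL_T=\Z^2\rtimes_T\Z$, where $T\in\mathrm{SL}_2(\Z)$ has trace greater than $2$.

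Our first goal is a complete answer for elementary amenable groups and for linear groups. Full left-orderability is a local property, so it suffices to treat finitely generated groups. Call a normal subgroup $N$ of $G$ \emph{admissible} if $N$ is torsion-free nilpotent of finite rank and $G/N$ is free abelian of finite rank. Then $G$ acts by conjugation on the rational Lie algebra $\nk$ of $N$. Eigenvalues are taken in $\C$, and `positive' means real and positive. If $t\in G$ preserves a subalgebra $\bk$ of $\nk$, a \emph{positive eigenform} of $t$ on $\bk$ is a $\Q$-linear map $\varphi\colon\bk\to\R$ that vanishes on $[\bk,\bk]$ and satisfies $\varphi\circ t=\mu\varphi$ for some $\mu>0$.

\begin{Theorem}\label{t:main}
Let $G$ be a finitely generated group that is elementary amenable or linear over a field. Then $G$ is fully left-orderable if and only if the following hold.
\begin{enumerate}[leftmargin=10mm,label={\normalfont(C\arabic*)}]
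\item $G$ has an admissible subgroup $N$.
\item For every $t\in G$, each eigenvalue $\lambda$ of $t$ on $\nk$ such that $\lambda^k>0$ for some $k\ge1$ is positive.
\item Let $t\in G$, and let $\bk\subseteq\mk\subseteq\nk$ be $t$-invariant subalgebras such that $[\mk,\mk]\subseteq\bk$ and $t$ has no positive eigenvalue on $\mk/\bk$. Then every positive eigenform of $t$ on $\bk$ vanishes on $[\mk,\mk]$.
\end{enumerate}
Whether {\normalfont(C2)} and {\normalfont(C3)} both hold does not depend on the choice of $N$. If $G$ is metabelian, then $N$ can be chosen abelian, and {\normalfont(C3)} is then automatic.
\end{Theorem}

Conditions (C1) and (C2) exclude $\Z\wr\Z$ and the Klein bottle group, respectively. Condition (C3) is an obstruction of a different kind, invisible in metabelian groups. The theorem settles the examples raised in~\cite{BCM}.

\begin{Corollary}\label{c:examples} \:
\begin{enumerate}[leftmargin=8mm,label={\normalfont(\alph*)}]
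\item The group $\Aff_+(\Q)$ is fully left-orderable.
\item For $T\in\mathrm{GL}_n(\Z)$, the group $\Z^n\rtimes_T\Z$ is fully left-orderable if and only if every eigenvalue of $T$ with a positive power is positive. In particular, every $\SOL_T$ is fully left-orderable. Its Identity Problem can be solved in $O(|S|)$ arithmetic operations and comparisons.
\item Let $G=\langle X\mid R\rangle$, with $X$ finite, satisfy {\normalfont(C1)--(C3)}. Then the Left-Order Extension Problem for $G$ and the Word Problem for the $\ell$-group with presentation $\langle X\mid R\rangle$ are decidable.
\end{enumerate}
\end{Corollary}

Direct products of fully \emph{bi}-orderable groups are fully bi-orderable, by theorems of Kargapolov and Kokorin. Problem~2.17 in the list of Bludov, Glass, Kopytov and Medvedev~\cite{BGKM} asks whether the same is true for one-sided orders, in particular when one factor is $\Z$. Their Problem~2.12 asks, among other things, whether a metabelian (or solvable) fully left-orderable group embeds in a divisible group of the same kind.

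\begin{Theorem}\label{t:products} \:
\begin{enumerate}[leftmargin=8mm,label={\normalfont(\alph*)}]
\item There is a fully left-orderable polycyclic group $G$ such that $G\times G$ is not fully left-orderable.
\item If $G$ is fully left-orderable and is elementary amenable or linear, then $G\times\Z$ is fully left-orderable.
\item The fully left-orderable metabelian group $BS(1,2)$ does not embed in any divisible, solvable, fully left-orderable group.
\end{enumerate}
\end{Theorem}

Our second goal is to show that Theorem~\ref{t:main} does not describe all fully left-orderable groups. No such group has a non-abelian free subgroup. Nevertheless, they need not be amenable.

\begin{Theorem}\label{t:nonamenable}
There is a finitely generated, residually torsion-free nilpotent group that is fully left-orderable, is non-amenable, and has decidable Identity Problem.
\end{Theorem}

\subsection*{Related work}
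Our main technical tool, Proposition~\ref{p:separation}, places every proper generating subsemigroup of a group satisfying (C1) inside a half-space defined by an affine action on $\R$. The nilpotent case is due to Bodart, Ciobanu and Metcalfe~\cite{BCM} and to Shafrir~\cite{Sha24}, and we use it in the proof. Our comparison of fixed points of affine maps follows the idea of~\cite[Section~8]{BCM}. The proposition is a discrete counterpart of Lawson's theorem on maximal subsemigroups of solvable Lie groups~\cite{Law87}. It is also close to the work of Bodart and Dong~\cite{BD24}, who solved the Identity Problem in virtually solvable matrix groups over the algebraic numbers.

Plante~\cite{Pla83} showed that actions of polycyclic groups on the line are essentially affine, and~\cite{BMRT} treats general solvable groups; we do not use these results. Lemma~\ref{l:locfin} plays the role of Milnor's finite generation lemma~\cite{Mil68}. Theorem~\ref{t:nonamenable} adapts Golod's construction~\cite{Gol64} and relies on the Kazhdan groups of Ershov and Jaikin-Zapirain~\cite{EJ10}.

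\subsection*{Structure of the paper}
Section~\ref{s:orders} contains the background and two obstructions to extending partial orders. Section~\ref{s:convex} proves the separation result, and Section~\ref{s:rank} shows that (C1) is necessary. Theorem~\ref{t:main} is proved in Section~\ref{s:proof}, and Corollary~\ref{c:examples} and Theorem~\ref{t:products} in Section~\ref{s:applications}. Section~\ref{s:golod} constructs the non-amenable example and lists the questions that remain open.

\section{Obstructions to extending partial orders}\label{s:orders}

We identify orders with their positive cones. So a \emph{partial left-order} on $G$ is a possibly empty subsemigroup $P$ with $e\notin P$, and it is a \emph{left-order} if $G=P\cup P^{-1}\cup\{e\}$. We write $[g,h]=ghg^{-1}h^{-1}$.

A fully left-orderable group is torsion-free, and its subgroups are fully left-orderable. By~\cite[Section~8]{BCM}, $G$ is fully left-orderable if and only if all its finitely generated subgroups are, and if and only if every \emph{finite} set $S$ with $e\notin S^+$ lies in a left-order.

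\begin{Lemma}\label{l:quotient}
Every torsion-free quotient of a fully left-orderable group is fully left-orderable.
\end{Lemma}

\begin{proof}
Let $\pi\colon G\to Q$ be the quotient map, and let $P$ be a maximal partial left-order on $Q$. Suppose that $\pi(g)\notin P\cup P^{-1}\cup\{e\}$. Extend $\pi^{-1}(P)$ to a left-order on $G$. After inverting $g$ if necessary, $g$ is positive. By maximality, some non-empty product of elements of $P\cup\{\pi(g)\}$ is trivial. As $Q$ is torsion-free, at least one factor lies in $P$. Lift the product to $G$, using $g$ for $\pi(g)$, and choose the lift of that factor so that the lifted product is trivial. Then $e$ is a product of positive elements, a contradiction.
\end{proof}

\subsection{Lie algebras}
Let $N$ be a torsion-free locally nilpotent group, and let $\nk$ be the rational Lie algebra of its Malcev completion. The \emph{rank} of $N$ is $\dim\nk$. It equals the Hirsch length of $N$, and if it is finite then $N$ is nilpotent. We use the following standard facts (see~\cite[Chapter~2]{LR04}).
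\begin{itemize}[leftmargin=6mm]
\item Each element of $\nk$ has a positive integer multiple in $\log N$. If $\mk$ is a subalgebra, then $N\cap\exp\mk$ is a subgroup with Lie algebra $\mk$.
\item The Lie algebra of $\langle F\rangle$ is generated by $\log F$, and that of $[N,N]$ is $[\nk,\nk]$.
\item Homomorphisms from $N$ to $\R$ or $\C$ correspond to $\Q$-linear maps on $\nk$ that vanish on $[\nk,\nk]$. We denote both by the same letter.
\item Automorphisms of $N$ act on $\nk$, and conjugation by $x\in N$ acts as $\exp(\mathrm{ad}\log x)$.
\item If $\nk$ has finite dimension, no proper subalgebra maps onto $\nk/[\nk,\nk]$.
\end{itemize}

\subsection{Two obstructions}
The first proof uses the three-element set with which $\Z\wr\Z$ is excluded in~\cite[Section~8]{BCM}.

\begin{Lemma}\label{l:locfin}
Let $G$ be fully left-orderable, and let $t\in G$ normalise a locally nilpotent subgroup $N$. Then every finite subset of $\nk$ lies in a finite-dimensional $t$-invariant subalgebra.
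\end{Lemma}

\begin{proof}
Finitely generated subalgebras of $\nk$ have finite dimension, so it suffices to treat one element $X_0=\log a$, with $a\in N$. Put $a_i=t^iat^{-i}$ and $X_i=\log a_i$, and let $\ck_j$ be the subalgebra generated by $\{X_i\mid i\ge j\}$.

We claim that $X_0\in\ck_1$. Suppose not. Then $X_j\notin\ck_{j+1}=t\ck_j$ for all $j$. Each element of $B=\langle a_i\mid i\in\Z\rangle$ preserves $\ck_j$ for all sufficiently negative $j$, so $t^k\notin B$ for $k\ne0$.

No left-order contains $t^2$, $a$ and $(tat)^{-1}$, since it would contain $t$ and hence $tat$. So some non-empty word in $t^2$, $a$ and $(tat)^{-1}=a_{-1}^{-1}t^{-2}$ is trivial. Moving the powers of $t$ to the right turns it into $bt^{2k}$, where $b$ is a product of elements $a_{2i}$ and $a_{2i+1}^{-1}$. It follows that $k=0$, and that $b$ is a non-empty product equal to $e$.

Let $j$ and $m$ be the least and greatest indices occurring in $b$. The elements $X_{j+1},\dots,X_m$ generate a proper subalgebra of the algebra generated by $X_j,\dots,X_m$. So some homomorphism $\langle a_j,\dots,a_m\rangle\to\Q$ kills $a_{j+1},\dots,a_m$ but not $a_j$. All occurrences of $a_j$ in $b$ have the same sign, so $b$ has non-zero image. This contradiction proves the claim.

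Apply the claim to both $t$ and $t^{-1}$. For some $m$, the element $X_0$ lies in the subalgebra generated by $X_1,\dots,X_m$, and in that generated by $X_{-1},\dots,X_{-m}$. The subalgebra generated by $X_0,\dots,X_m$ therefore contains $X_{-1}$ and $X_{m+1}$, and is $t$-invariant.
\end{proof}

In particular $\Z\wr\Z$ is not fully left-orderable. By Lemma~\ref{l:quotient}, fully left-orderable groups have no non-abelian free subgroups.

\begin{Lemma}\label{l:eigen}
Let $G$ be fully left-orderable. Let $t\in G$ normalise a nilpotent subgroup $M$ of finite rank, with $\langle t\rangle\cap M=\{e\}$. If $\lambda$ is an eigenvalue of $t$ on the Lie algebra of $M$ and $\lambda^k>0$ for some $k\ge1$, then $\lambda>0$.
\end{Lemma}

\begin{proof}
Suppose that $\lambda$ is not positive. It occurs on some factor of the lower central series of the Lie algebra. By Lemma~\ref{l:quotient} we may pass to the corresponding torsion-free section of $M\rtimes\langle t\rangle$, and so assume that $M$ is abelian.

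Choose a homomorphism $\varphi\colon M\to\C$ with $\varphi(txt^{-1})=\lambda\varphi(x)$ for all $x$, and an element $m$ with $\varphi(m)\ne0$. After multiplying $\varphi$ by a complex number, we have $\Real\varphi(m)>0>\Real(\lambda\varphi(m))$. Since $\lambda^k>0$, the set
\[
P=\{xt^{kn}\mid x\in M,\ \Real\varphi(x)>0,\ n\in\Z\}\cup\{t^{kn}\mid n\ge1\}
\]
is a partial left-order. It contains $t^k$, $m$, and $(tmt^{k-1})^{-1}=t^{-k}(tm^{-1}t^{-1})$. No left-order contains these three elements.
\end{proof}

\section{Convex geometry and subsemigroups of solvable groups}\label{s:convex}

Throughout this section $N$ is an admissible subgroup of a group $G$, which need not be finitely generated, and $A=G/N$. For every $H\le G$, the subgroup $H\cap N$ is admissible in $H$.

\subsection{Preliminaries}
A \emph{cocycle} on $H\le G$ is a map $\beta\colon H\to\R$ such that
\[
\beta(gh)=\beta(g)+\chi(g)\beta(h)
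\]
for some homomorphism $\chi\colon H\to\R_{>0}$ that is trivial on $H\cap N$. We call $\chi$ the \emph{multiplier}. Equivalently, $g(x)=\chi(g)x+\beta(g)$ defines an action of $H$ on $\R$. Homomorphisms to $\R$ are cocycles with $\chi=1$. The numbers $\beta(g)$ and $\beta(g^{-1})$ have opposite signs, and the zero set of $\beta$ is a subgroup.

If $H$ normalises $M\le N$, a \emph{$\chi$-form} on $M$ is a homomorphism $\varphi\colon M\to\R$ with $\varphi(hxh^{-1})=\chi(h)\varphi(x)$ for all $h\in H$ and $x\in M$. The restriction $\varphi$ of a cocycle $\beta$ to $H\cap N$ is a $\chi$-form. If $s\in H$ and $\chi(s)\neq1$, then computing the commutator of two affine maps gives
\begin{equation}\label{eq:cocycle}
\beta(g)=\frac{\varphi([s,g])+c\,(\chi(g)-1)}{\chi(s)-1},\qquad\text{where }c=\beta(s).
\end{equation}
Conversely, for any $\chi$-form $\varphi$ on $H\cap N$ and any $c\in\R$, this formula defines a cocycle restricting to $\varphi$, because $[s,gh]=[s,g]\cdot g[s,h]g^{-1}$.

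We need the following result for nilpotent groups.

\begin{Theorem}[{\cite[Section~4]{BCM}, \cite[Theorem~2]{Sha24}}]\label{t:nilpotent}
Let $H$ be a non-trivial, finitely generated, torsion-free nilpotent group, and let $S\subseteq H$. If every non-zero homomorphism $H\to\R$ takes a negative value on $S$, then $S^+$ is a subgroup of finite index.
\end{Theorem}

\subsection{The separation result}

\begin{Proposition}\label{p:separation}
Let $P$ be a non-empty subsemigroup that generates $G$ as a group. Then either $P=G$, or some non-zero cocycle on $G$ is non-negative on $P$.
\end{Proposition}

\begin{proof}
Assume that no such cocycle exists. By Theorem~\ref{t:nilpotent}, $P$ maps onto $A$. For each $w\in P$, fix $w'\in P$ with $ww'\in N$. Put
\[
C=P\cap N,\qquad V=(\nk/[\nk,\nk])\otimes\R,
\]
and let $x\mapsto\bar x$ be the natural homomorphism $N\to V$. The group $A$ acts on $V$. Let $\Gamma$ be the closure of the convex cone spanned by $\bar C$.

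\medskip
\emph{Claim 1.} The cone $\Gamma$ is $A$-invariant and spans $V$.

\smallskip
For $w\in P$, $c\in C$ and $n\ge1$, the element $wc^nw'\in C$ has image $n\,w\bar c+\overline{ww'}$. Dividing by $n$ and passing to the limit gives $w\bar c\in\Gamma$. So $\Gamma$ is invariant.

Let $N_0\le N$ be the normal closure of $C$ in $G$. The image of $P$ in $G/N_0$ is a subgroup, and hence is everything. So each element of $N$ is congruent modulo $N_0$ to an element of $P\cap N=C$. Thus $N=N_0$, and $\Gamma$ spans $V$.

\medskip
\emph{Claim 2.} $\Gamma=V$.

\smallskip
Otherwise the dual cone of $\Gamma$ is non-zero, closed and $A$-invariant, and it contains no line. By Brouwer's theorem, an invertible linear map preserving such a cone has an eigenvector in it, with positive eigenvalue. As $A$ is abelian, intersecting with the eigenspace gives another cone of the same kind. Doing this for each generator of $A$, we obtain a homomorphism $\chi\colon A\to\R_{>0}$ and a non-zero $\chi$-form $\varphi$ on $N$ with $\varphi\ge0$ on $C$.

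\smallskip
\noindent\textbf{Case $\chi=1$.} The subgroup $N/\ker\varphi$ is central in $G/\ker\varphi$. So for $u,v\in P$ and $n\ge 1$,
\[
0\le\varphi(u^nv^nu'^nv'^n)=n^2\varphi([u,v])+n\varphi(uu')+n\varphi(vv').
\]
Hence $\varphi([u,v])\ge0$, and exchanging $u$ and $v$ gives equality. So $G/\ker\varphi$ is abelian, and $\varphi$ extends to a homomorphism $\psi\colon G\to\R$.

Consider the homomorphism $G\to(A\otimes\R)\times\R$ given by $g\mapsto(gN,\psi(g))$. Its image spans the target. The convex cone spanned by the image of $P$ does not contain $(0,-1)$. Indeed, otherwise we could approximate the coefficients by non-negative rationals, keeping the first coordinate equal to zero, and clear denominators. This would give an element of $C$ on which $\varphi$ is negative. So the cone lies in a closed half-space, and some non-zero homomorphism $G\to\R$ is non-negative on $P$. This contradicts our assumption.

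\smallskip
\noindent\textbf{Case $\chi\ne1$.} By~\eqref{eq:cocycle}, $G$ acts affinely on $\R$ with multiplier $\chi$, and each $x\in N$ acts as translation by $\varphi(x)$. An element $g$ with $\chi(g)\ne1$ has a unique fixed point $p_g$. We call $g$ \emph{contracting} if $\chi(g)<1$, and \emph{expanding} if $\chi(g)>1$. Both kinds occur in $P$.

Let $u\in P$ be contracting and $v\in P$ expanding. Then $u'$ is expanding and $v'$ is contracting. The elements $c_n=v^nu^nv'^nu'^n$ lie in $C$, so $c_n(p_{u'})\ge p_{u'}$. The sequence $v'^nu'^n(p_{u'})$ is bounded, so its image under $u^n$ tends to $p_u$. If $p_u<p_v$, then $c_n(p_{u'})\to-\infty$, which is impossible. Hence $p_v\le p_u$.

Choose $p\in\R$ with $p_v\le p\le p_u$ for all such $u$ and $v$. Then $u(p)\ge p$ and $v(p)\ge p$. If $w\in P$ acts as translation by $r$, then $w^nu$ is contracting, with fixed point $p_u+nr/(1-\chi(u))$. This is at least $p$ for all $n\geq 1$, so $r\ge0$. Thus $g\mapsto g(p)-p$ is a cocycle that is non-negative on $P$ and restricts to $\varphi\ne0$. This contradiction proves Claim~2.

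\medskip
\emph{Claim 3.} $C$ is a subgroup.

\smallskip
This is clear if $N$ is trivial, so assume that it is not. A dense convex subset of $V$ is all of $V$. So by Claim~2, any $c\in C$ lies in a finite set $C_0\subseteq C$ whose image spans $V$ as a convex cone. The Lie algebra of $\langle C_0\rangle$ is then $\nk$, so homomorphisms $\langle C_0\rangle\to\R$ are given by linear forms on $V$. Each non-zero one takes a negative value on $C_0$. By Theorem~\ref{t:nilpotent}, $c^{-1}\in C_0^+\subseteq C$.

\medskip
Finally, $w^{-1}=w'(ww')^{-1}\in P$ for all $w\in P$. So $P$ is a subgroup, and $P=G$.
\end{proof}

\section{Finite rank of fully left-orderable groups}\label{s:rank}

Call a group \emph{tame} if it has an admissible subgroup, and \emph{locally tame} if all its finitely generated subgroups are tame. A tame group is solvable of finite Hirsch length, so its locally nilpotent subgroups have finite rank.

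\begin{Proposition}\label{p:tame}
A fully left-orderable group that is elementary amenable or linear over a field is locally tame.
\end{Proposition}

The main step is to handle cyclic extensions.

\begin{Lemma}\label{l:cyclic}
Let $G=K\rtimes\langle t\rangle$ be finitely generated and fully left-orderable, with $K$ locally tame and $t\neq e$. Then $G$ is tame.
\end{Lemma}

\begin{proof}
Write $G=\langle x_1,\dots,x_r,t\rangle$ with $x_j\in K$, so that $K$ is generated by the elements $t^ix_jt^{-i}$. Let $M$ be the set of elements of $K$ that have a positive power in $[K,K]$. This is a normal subgroup of $G$, and $K/M$ is torsion-free abelian. A finite subset of $M$ lies in an admissible subgroup of some finitely generated subgroup of $K$. So $M$ is locally nilpotent. Let $\mk$ be its Lie algebra.

By Lemma~\ref{l:quotient}, $G/M$ is fully left-orderable. By Lemma~\ref{l:locfin}, the space $V=(K/M)\otimes\Q$ has finite dimension. By Lemma~\ref{l:eigen}, no root of unity other than $1$ is an eigenvalue of $t$ on $V$. Write $\bar x$ for the image in $V$ of $x\in K$, and put
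\[
N=\{x\in K\mid\bar x\in(t-1)V\}.
\]
Then $N$ is normal in $G$. The group $K/N$ is torsion-free abelian and is centralised by $t$. So $G/N$ is free abelian of finite rank. We show that $N$ is admissible.

\medskip
\emph{Claim 1.} If $x\in N$, then every eigenvalue $\lambda$ of $x$ on $\mk\otimes\C$ equals $1$.

\smallskip
This is clear for $x\in M$. For $x\notin M$, Lemmas~\ref{l:locfin} and~\ref{l:eigen} reduce us to showing that $\lambda$ is a root of unity. Suppose it is not, and choose a homomorphism $\theta\colon\C^\times\to\Q$ with $\theta(\lambda)\neq0$.

Let $v$ be an eigenvector of $x$ for $\lambda$, and choose $y_1,\dots,y_d\in K$ whose images span $V$. By Lemma~\ref{l:locfin}, $v$ lies in a finite-dimensional $t$-invariant subspace $W$, and some non-zero polynomial $q$ satisfies $q(y_j)W=0$ for all $j$. Therefore
\[
q(t^iy_jt^{-i})\,v=0\qquad\text{for all }i\text{ and }j.
\]
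Let $\Lambda$ be the finite set of values of $\theta$ on the non-zero roots of $q$.

For $n\ge0$, let $H_n$ be generated by $x$ and the elements $t^iy_jt^{-i}$ with $0\le i\le n$. Choose a finitely generated subgroup $H$ of $K$, containing $H_n$, such that $v$ lies in the complexified Lie algebra of $H\cap M$. This algebra has finite dimension, as $H$ is tame. So the $H_n$-module generated by $v$ has finite dimension, and $H_n\cap M$ acts unipotently on it. Its coinvariants under $H_n\cap M$ form a non-zero module for an abelian group, and so have a one-dimensional quotient.

The image of $v$ in that quotient is non-zero. So the corresponding character $\chi_n\colon H_n\to\C^\times$ is trivial on $H_n\cap M$, sends $x$ to $\lambda$, and sends $t^iy_jt^{-i}$ to a root of $q$ for $0\le i\le n$. Hence $\theta\circ\chi_n$ induces a linear form $f_n$ on $V$ with
\[
f_n(\bar x)=\theta(\lambda),\qquad f_n(t^i\bar y_j)\in\Lambda\quad(0\le i\le n).
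\]
Only finitely many linear forms send every $\bar y_j$ into $\Lambda$. So one form $f$ equals $f_n$ for infinitely many $n$, and all the forms $f\circ t^i$ with $i\ge0$ lie in this finite set. Thus $f\circ t^k=f$ for some $k\ge1$. The operator $1+t+\dots+t^{k-1}$ is invertible on $V$, so $f\circ t=f$. Since $\bar x\in(t-1)V$, we get $\theta(\lambda)=f(\bar x)=0$, a contradiction.

\medskip
\emph{Claim 2.} $N$ is locally nilpotent.

\smallskip
Let $H\le N$ be finitely generated. Then $H\cap M$ is nilpotent of finite rank, and $H/(H\cap M)$ is abelian. By Claim~1, $H$ acts by commuting unipotent maps on each lower central factor of the Lie algebra of $H\cap M$. So this series refines to one on whose factors $H$ acts trivially. Intersecting with $H\cap M$ shows that $H$ is nilpotent.

\medskip
\emph{Claim 3.} $N$ has finite rank.

\smallskip
Let $\nk$ be the Lie algebra of $N$, and put $H=\langle x_1,\dots,x_r\rangle$. Write $tx_jt^{-1}=x_jc_j$ with $c_j\in N$. By Lemma~\ref{l:locfin}, the elements $\log c_j$ lie in a finite-dimensional $t$-invariant subalgebra $\dk$ of $\nk$. Let $\ek$ be the smallest $H$-invariant subalgebra containing $\dk$. It lies in the Lie algebra of $H'\cap N$ for some finitely generated $H'\le K$, so it has finite dimension.

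The algebra $\ek$ is preserved by $x_j$ and $c_j$, and hence by $tHt^{-1}$. So $t^{-1}\ek$ is $H$-invariant and contains $\dk$. It therefore contains $\ek$, and equals $\ek$ by dimension. Thus $E=N\cap\exp\ek$ is normal in $G$. Modulo $E$, the element $t$ commutes with every $x_j$. So $K=HE$, and $N=(H\cap N)E$ has finite rank.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tame}]
We first show, by induction on the Hirsch length, that a fully left-orderable, virtually solvable group of finite Hirsch length is locally tame. A non-trivial finitely generated subgroup is amenable and left-orderable, so it maps onto $\Z$ by Morris's theorem~\cite{Mor06}. The kernel has smaller Hirsch length, and Lemma~\ref{l:cyclic} applies.

Now let $\mathcal D$ be the class of groups $Q$ with the following property: a fully left-orderable group is locally tame whenever it has a locally tame normal subgroup with quotient $Q$. By Lemma~\ref{l:cyclic}, $\Z\in\mathcal D$. By the previous paragraph, $\mathcal D$ contains all finite groups. It is closed under extensions and directed unions, so it contains all abelian groups. Chou~\cite{Cho80} proved that every elementary amenable group is obtained from finite and abelian groups by these two operations. This settles the elementary amenable case.

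A finitely generated linear group without non-abelian free subgroups is virtually solvable~\cite{Tit72}, so the linear case follows.
\end{proof}

\section{The classification (Proof of Theorem~\ref{t:main})}\label{s:proof}

The proof uses the following lemma, which we prove at the end of the section.

\begin{Lemma}\label{l:extension}
Suppose that $G$ satisfies {\normalfont(C1)--(C3)}, and let $L\le K\le G$. For every non-zero cocycle $\beta$ on $L$, there is a non-zero cocycle on $K$ whose restriction to $L$ is either $\beta$ or $0$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\textbf{Necessity.} Let $G$ be fully left-orderable. Proposition~\ref{p:tame} gives (C1). Let $N$ be any admissible subgroup. Elements of $N$ act unipotently on $\nk$, and Lemma~\ref{l:eigen} applies to all other elements. This gives (C2).

Suppose that (C3) fails for $t$, $\bk$, $\mk$ and a positive eigenform $\varphi$ with eigenvalue $\mu$. Then $\bk\ne\mk$, so $t$ is not unipotent and $t\notin N$. Put
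\[
B=N\cap\exp\bk,\qquad M=N\cap\exp\mk,\qquad L=B\rtimes\langle t\rangle,\qquad K=M\rtimes\langle t\rangle.
\]
The map $\beta(bt^n)=\varphi(b)$ is a cocycle on $L$ with multiplier $bt^n\mapsto\mu^n$. So $P=\{g\in L\mid\beta(g)>0\}$ is a partial left-order. Extend it to a left-order on $K$, and apply Proposition~\ref{p:separation} to that order. We obtain a non-zero cocycle $\beta'$ on $K$ that is non-negative on $P$.

Choose $c\in[M,M]\le B$ with $\varphi(c)>0$. Note that $\beta'(c)=0$. For any $g\in L$ and large $n$ we have $c^ng\in P$, and so $\beta'(g)=\beta'(c^ng)\ge0$. As $L$ is a group, $\beta'$ vanishes on $L$. The restriction of $\beta'$ to $M$ thus gives a linear map $\mk/\bk\to\R$ that $t$ multiplies by a positive number. By the hypothesis on $\mk/\bk$, this map is zero. Hence $\beta'$ vanishes on $ML=K$, a contradiction.

\medskip
\noindent\textbf{Sufficiency.} Suppose that (C1)--(C3) hold for some $N$. We show, by induction on the Hirsch length, that every subgroup $K$ of $G$ is fully left-orderable. Let $K$ be non-trivial, and let $P$ be a partial left-order on $K$. We claim that
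\begin{equation}\label{eq:halfspace}
\text{some non-zero cocycle $\beta$ on $K$ is non-negative on $P$.}
\end{equation}
If $P$ is empty, take any non-zero homomorphism $K\to\R$; one exists because $K$ is tame. Otherwise $P\ne\langle P\rangle$. So Proposition~\ref{p:separation} gives a suitable cocycle on $\langle P\rangle$, and Lemma~\ref{l:extension} gives one on $K$.

The zero set $K_0$ of $\beta$ has smaller Hirsch length than $K$. Indeed, if $\beta$ is non-zero on $K\cap N$, then $K_0\cap N$ has smaller rank than $K\cap N$. Otherwise $\beta$ is a homomorphism or, by~\eqref{eq:cocycle}, a multiple of $\chi-1$. In both cases $K/K_0$ is a non-trivial torsion-free abelian group.

By induction, $P\cap K_0$ extends to a left-order $P_0$ on $K_0$. Then
\[
P_0\cup\{g\in K\mid\beta(g)>0\}
\]
is a left-order on $K$ containing $P$.

\medskip
Necessity was proved for every admissible $N$, so the choice of $N$ is irrelevant. If $G$ is metabelian and satisfies (C1), then the elements with a positive power in $[G,G]$ form an admissible subgroup with the same Lie algebra as $[G,G]$. This subgroup is abelian, and (C3) holds trivially for it.
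\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:extension}]
If the conclusion holds for $L\le L'$ and for $L'\le K$, then it holds for $L\le K$. So we may enlarge $L$ in steps. We repeatedly use the following observation, which is checked by direct computation.

\begin{itemize}[leftmargin=8mm]
\item[($\star$)] Let $\beta$ be a cocycle on $L$, possibly zero, with multiplier $\chi$. Let $M'\le N$ be normalised by $L$, and let $\varphi'$ be a $\chi$-form on $M'$ that agrees with $\beta$ on $L\cap M'$. Then $xl\mapsto\varphi'(x)+\beta(l)$ is a well-defined cocycle on $M'L$.
\end{itemize}

Let $M=K\cap N$, with Lie algebra $\mk$, and let $\mk_0$ be the Lie algebra of $L\cap N$. Adding the terms of the lower central series of $\mk$ to $\mk_0$, in reverse order, gives $L$-invariant subalgebras
\[
\mk_0\subsetneq\mk_1\subsetneq\dots\subsetneq\mk_r=\mk,\qquad[\mk_{i+1},\mk_{i+1}]\subseteq\mk_i,
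\]
after repetitions are removed. Put $M_i=M\cap\exp\mk_i$ and $L_i=M_iL$. Then $L_i\cap N=M_i$, and $L\le L_0\le\dots\le L_r\le K$. In each step below, $\beta$ denotes a non-zero cocycle on the smaller group, $\chi$ its multiplier, and $\varphi$ its restriction to the intersection of that group with $N$.

\medskip
(i) \emph{From $L$ to $L_0$.} The groups $L\cap N$ and $M_0$ have the same Lie algebra. So $\varphi$ extends to a $\chi$-form on $M_0$, and ($\star$) extends $\beta$.

\medskip
(ii) \emph{From $L_i$ to $L_{i+1}$.} The group $L_i$ acts on $W=\mk_{i+1}/[\mk_{i+1},\mk_{i+1}]$ and on its quotient $U=\mk_{i+1}/\mk_i$. Both actions factor through the free abelian group $A=L_i/M_i$. Let $\chi_1,\dots,\chi_d\colon A\to\C^\times$ be the weights of $A$ on $U\otimes\C$.

Suppose first that some $\chi_j$ takes only positive values. Then there is a non-zero $\chi_j$-form on $M_{i+1}$ that vanishes on $M_i$. Applying ($\star$) to the zero cocycle gives a non-zero cocycle on $L_{i+1}$ that vanishes on $L_i$.

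Otherwise each $A_j=\{a\in A\mid\chi_j(a)>0\}$ is a proper subgroup. By (C2), $A/A_j$ is torsion-free, so $A_j$ has infinite index. The subgroups $A_j$ therefore do not cover $A$, and some $t\in L_i$ has no positive eigenvalue on $U$. By (C3), $\varphi$ vanishes on $[\mk_{i+1},\mk_{i+1}]$, so we may view it as a map on the image of $\mk_i$ in $W$. Let $q$ be the characteristic polynomial of $t$ on $U$. Then $q(t)$ maps $W$ into that image, and $q(\chi(t))\ne0$. Since $A$ is abelian,
\[
\varphi'=\frac{\varphi\circ q(t)}{q(\chi(t))}
\]
is a $\chi$-form on $M_{i+1}$ extending $\varphi$. Now ($\star$) extends $\beta$.

\medskip
(iii) \emph{From $L_r$ to $K$.} Here $M\le L_r$, so $K/L_r$ is finitely generated abelian. If it is infinite, some non-zero homomorphism $K\to\R$ vanishes on $L_r$. Suppose it is finite, of order $k$. Then $\chi$ extends uniquely to a homomorphism $\chi\colon K\to\R_{>0}$. For $g\in K$ we have, on $\mk\otimes\C$,
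\[
0=\varphi\circ\big(g^k-\chi(g)^k\big)=\varphi\circ\big(g-\chi(g)\big)\circ\prod_{\zeta^k=1,\ \zeta\neq1}\big(g-\zeta\chi(g)\big).
\]
The last product is invertible by (C2). So $\varphi$ is a $\chi$-form for all of $K$.

If $\chi\ne1$, choose $s\in L_r$ with $\chi(s)\ne1$. Formula~\eqref{eq:cocycle} then extends $\beta$ to $K$. If $\chi=1$, then $\beta$ is a homomorphism. The map $(g,h)\mapsto\varphi([g,h])$ is bi-additive on $K\times K$ and vanishes on $L_r\times L_r$, so it vanishes identically. Hence $\beta$ kills $[K,K]$, and it extends to $K$ because $\R$ is divisible.
\end{proof}

\section{Affine groups, Sol lattices and direct products}\label{s:applications}

\subsection{Affine groups and Sol}

\begin{proof}[Proof of Corollary~\ref{c:examples}]
(a) In a finitely generated subgroup of $\Aff_+(\Q)$, the translations form an admissible subgroup of rank at most $1$. All eigenvalues are positive rationals, so Theorem~\ref{t:main} applies.

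\smallskip
(b) The criterion is Theorem~\ref{t:main} with $N=\Z^n$. For $\SOL_T$, the eigenvalues $\lambda^{\pm1}$ of $T$ are positive.

For the algorithm, we take an element $(v,n)$ of $\SOL_T$ to be given by its matrix as an affine map $x\mapsto T^nx+v$, and we compute in $\Q(\lambda)$. Let $\varphi_\pm\colon\Z^2\to\Q(\lambda)$ be the two eigenforms of $T$; both are injective. There are four actions on $\R$ given by
\[
(v,n)\colon x\longmapsto\lambda^{\pm n}x+\sigma\varphi_\pm(v),\qquad\sigma\in\{1,-1\}.
\]
By~\eqref{eq:cocycle}, a non-zero cocycle either has the same sign as $n$ or $-n$ everywhere, or is a positive multiple of $g\mapsto g(p)-p$ for one of these actions and some $p\in\R$. For a non-empty finite set $S$, proceed as follows.
\begin{enumerate}[leftmargin=8mm,label=(\arabic*)]
\item If $n\ge0$ on $S$, or $n\le0$ on $S$, then $e\in S^+$ if and only if $0$ lies in the convex hull of $\{v\mid(v,0)\in S\}$.
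\item Otherwise compute, for each of the four actions, the interval of points $p$ such that $s(p)\ge p$ for all $s\in S$. If all four are empty, then $e\in S^+$ by~\eqref{eq:halfspace}.
\item Otherwise choose such an action and such a point $p$. A trivial word in $S$ can only use letters that fix $p$, and $n$ is injective on the stabiliser of $p$. So $e\in S^+$ if and only if these letters include one with $n\ge0$ and one with $n\le0$.
\end{enumerate}
Each step takes a bounded number of passes through $S$. In (1) it is enough to maintain the plane cone spanned by the vectors seen so far.

\smallskip
(c) A finitely generated torsion-free solvable group of finite rank is linear over $\Q$ (see~\cite[Chapter~5]{LR04}). So its Identity Problem is decidable by~\cite{BD24}. In a fully left-orderable group this problem is the complement of the Left-Order Extension Problem. It is decidable if and only if the Word Problem for the corresponding $\ell$-group is~\cite[Section~3]{BCM}.
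\end{proof}

\begin{Remark}
Part (a) fails over $\Q(\sqrt2)$, since multiplication by $\sqrt2$ has the eigenvalue $-\sqrt2$.

It is also asked in~\cite{BCM} whether a subset $S$ of $\Aff_+(\R)$ with $e\notin S^+$ always extends to a left-order on $\langle S\rangle$. It need not. Let $a(x)=\pi x$, $b(x)=x+1$ and $c(x)=2x$, and take
\[
S=\{a^2,\ b,\ (aba)^{-1},\ c,\ ac\}.
\]
Counting powers of $2$ in the slope shows that a trivial word in $S$ uses only the first three letters. These generate a subsemigroup of $\langle a,b\rangle\simeq\Z\wr\Z$ that omits $e$. But $a\in\langle S\rangle$, so no left-order on $\langle S\rangle$ contains all three.
\end{Remark}

\subsection{Direct products and roots}

\begin{proof}[Proof of Theorem~\ref{t:products}]
(a) Let $\theta_1>1$ be the real root of $x^3-x-1$, let $\theta_2$ and $\theta_3=\bar\theta_2$ be the other roots, and put $\omega=\arg\theta_2$. The Galois group is $S_3$, and $|\theta_2|<1$. Hence $\omega\notin\pi\Q$: otherwise $\theta_2^k=\theta_3^k$ for some $k\ge1$, and a Galois automorphism would give $\theta_1^k=\theta_3^k$.

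Put $F=\Q(\theta_1)$. Let $T=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $\varepsilon^{\pm1}\in\Q(\sqrt5)$. The only quadratic subfield of $\Q(\theta_1,\theta_2)$ is $\Q(\sqrt{-23})$, so the Galois group acts independently on the $\theta_i$ and on $\varepsilon^{\pm1}$. We define three rational vector spaces, each with an automorphism $\tau$.
\begin{itemize}[leftmargin=6mm]
\item $W=F\otimes\Q^2$, with $\tau=\theta_1\otimes T$. For $k\neq0$, the six eigenvalues $(\theta_i\varepsilon^{\pm1})^k$ of $\tau^k$ are distinct and Galois conjugate. So $W$ is irreducible under $\tau^k$, and $\tau^k$ has a positive eigenvalue on $W$.
\item $Z=F$, with $\tau$ acting as multiplication by $\theta_1^2$.
\item $U\subseteq\Hom_\Q(W,Z)$ is the kernel of $q(\tau)$. Here $\tau$ acts on $\Hom_\Q(W,Z)$ by conjugation, and $q$ is the minimal polynomial of its eigenvalue $\theta_1^2\theta_2^{-1}\varepsilon$. So $U\neq0$, and the eigenvalues on $U$ have the form $\theta_i^2\theta_j^{-1}\varepsilon^{\pm1}$ with $i\ne j$. Their arguments are $\pm\omega$, $\pm2\omega$ and $\pm3\omega$, so none has a positive power.
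\end{itemize}
Make $\nk=W\oplus U\oplus Z$ into a Lie algebra of class $2$ by declaring $Z$ central and setting
\[
[f\otimes x,f'\otimes x']=ff'\det(x,x'),\qquad[u,w]=u(w),\qquad[U,U]=0.
\]
Then $\tau$ is an automorphism of $\nk$, and $[W,W]=Z$. All eigenvalues of $\tau$ are algebraic units, so $\tau$ preserves a lattice $\Lambda$ in $W\oplus U$. Let $\Lambda'$ be the lattice in $Z$ spanned by $\frac12[\Lambda,\Lambda]$. Then $N=\exp(\Lambda\oplus\Lambda')$ is a finitely generated $\tau$-invariant group, and $G=N\rtimes\langle\tau\rangle$ is polycyclic.

\smallskip
\emph{The group $G$ is fully left-orderable.} An element $t\in N\tau^k$ acts as $\tau^k$ on $\nk/Z=W\oplus U$ and on $Z$. The arguments of its eigenvalues are integer multiples of $\omega$, so (C2) holds.

Let $\bk\subseteq\mk$ be as in (C3). If $k=0$, then $\bk=\mk$ and there is nothing to prove. Otherwise $W$ is not a composition factor of $U$. So every $t$-invariant subspace of $W\oplus U$ either lies in $U$ or contains $W$. If the image of $\mk$ lies in $U$, then $\mk$ is abelian. If it contains $W$, then so does the image of $\bk$, because $t$ has no positive eigenvalue on $\mk/\bk$. In that case $[\bk,\bk]=Z=[\mk,\mk]$. So (C3) holds.

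\smallskip
\emph{The group $G\times G$ is not.} Take $t=(\tau,\tau)$, and in $\nk\oplus\nk$ put
\[
\bk=\{(w+z_1,\,w+z_2)\mid w\in W,\ z_1,z_2\in Z\},\qquad\mk=\bk+(U\oplus0).
\]
Then $[\mk,\mk]\subseteq\bk$, and $t$ has no positive eigenvalue on $\mk/\bk\simeq U$. The map
\[
\varphi(w+z_1,\,w+z_2)=z_1-z_2\in F\subset\R
\]
vanishes on $[\bk,\bk]$, which is the diagonal of $Z\oplus Z$. It satisfies $\varphi\circ t=\theta_1^2\varphi$, so it is a positive eigenform. However, $\varphi([(u,0),(w,w)])=u(w)$ is not always zero. So (C3) fails.

\medskip
(b) We may assume that $G$ is finitely generated. An admissible subgroup of $G$ is admissible in $G\times\Z$, and the factor $\Z$ acts trivially on it. So (C1)--(C3) pass to $G\times\Z$.

\medskip
(c) The group $BS(1,2)=\langle a,t\mid tat^{-1}=a^2\rangle$ is fully left-orderable by~\cite{BCM}, or by Corollary~\ref{c:examples}(a). Suppose that it lies in a solvable fully left-orderable group containing an element $s$ with $s^2=t$. An admissible subgroup $N$ of $\langle a,s\rangle$ contains $a=[t,a]$, and $\log a$ is an eigenvector of $s^2$ with eigenvalue $2$. The characteristic polynomial of $s$ on $\nk$ has rational coefficients, so both $\sqrt2$ and $-\sqrt2$ are eigenvalues of $s$. This contradicts (C2).
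\end{proof}

\section{A non-amenable example (Proof of Theorem~\ref{t:nonamenable})}\label{s:golod}

We construct a group in which every finite set $S$ with $e\notin S^+$ still has this property in some torsion-free nilpotent quotient. We use two known results.

\begin{Theorem}[Golod--Shafarevich, see~\cite{Ers12}]\label{t:GS}
Suppose that an ideal of $\Q\langle x_1,\dots,x_d\rangle$ is generated by homogeneous elements of degrees $m\ge2$, with $r_m<\infty$ of them in degree $m$. If $1-dz+\sum_m r_mz^m<0$ for some $z\in(0,1)$, then the quotient algebra has infinite dimension.
\end{Theorem}

\begin{Theorem}[{Ershov and Jaikin-Zapirain~\cite[Corollary~7.2]{EJ10}}]\label{t:EJ}
Let $p>(d-1)^2$ be a prime. A group generated by $d$ elements of order $p$, any two of which generate a nilpotent subgroup of class at most $2$, has Kazhdan's property {\normalfont(T)}.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{t:nonamenable}]
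Let $R=\Q\langle x_1,\dots,x_{16}\rangle$, and let $R_{\ge n}$ be the span of the monomials of degree at least $n$. Let $J_0$ be the ideal generated by all $x_i^2$, and all $x_ix_jx_i$ with $i\ne j$. Let $F$ be the free group on $g_1,\dots,g_{16}$. For a reduced word $w\in F$, let $\rho(w)\in R$ be obtained by substituting $1\pm x_i$ for $g_i^{\pm1}$.

For any graded ideal $J\supseteq J_0$, the map $\rho$ induces a homomorphism from $F$ to the units of $R/J$. Let $G(J,n)$ be the image of $F$ in $R/(J+R_{\ge n})$. It is a torsion-free nilpotent group.

\medskip
(i) \emph{Construction.} Effectively list the non-empty finite subsets of $F$ as $S_1,S_2,\dots$, and put $n_k=k+3$. Given $J_{k-1}$, define $J_k$ as follows.
\begin{itemize}[leftmargin=6mm]
\item If no element of $S_k^+$ is trivial in $G(J_{k-1},n_k)$, put $J_k=J_{k-1}$.
\item Otherwise choose such an element $w_k$. The homogeneous components of $\rho(w_k)-1$ of degree less than $n_k$ lie in $J_{k-1}$. Obtain $J_k$ by adjoining its remaining homogeneous components as generators.
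\end{itemize}
Let $J=\bigcup_kJ_k$ and $\mathcal A=R/J$, and let $G$ be the image of $F$ in $\mathcal A$. Since $\mathcal A$ is graded, $G$ is residually torsion-free nilpotent, and in particular left-orderable.

Every generator added at stage $k$ or later has degree at least $n_k$. So $G(J_{k-1},n_k)=G(J,n_k)$ is a quotient of $G$. Consequently,
\begin{equation}\label{eq:detect}
e\in S_k^+\text{ in }G\quad\iff\quad e\in S_k^+\text{ in }G(J_{k-1},n_k).
\end{equation}

\medskip
(ii) \emph{Full left-orderability.} Let $S$ be a non-empty finite subset of $G$ with $e\notin S^+$. It is the image of some $S_k$. By~\eqref{eq:detect} and Rhemtulla's theorem, the image of $S$ in $G(J,n_k)$ lies in a left-order on that group. Combining this order lexicographically with any left-order on the kernel gives a left-order on $G$ containing $S$. As recalled in Section~\ref{s:orders}, finite sets suffice.

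\medskip
(iii) \emph{Decidability.} Each $G(J_{k-1},n_k)$ is an explicitly given nilpotent group of integer matrices, so a finite presentation can be computed~\cite{BCRS}. The Identity Problem is uniformly decidable in finitely presented nilpotent groups~\cite[Section~5]{BCM}. When $w_k$ exists, it can be found by search. So the construction is effective, and~\eqref{eq:detect} decides the Identity Problem in $G$.

\medskip
(iv) \emph{Non-amenability.} Stage $k$ adds at most one generator in each degree $m\ge k+3$. At $z=1/8$, the expression in Theorem~\ref{t:GS} is therefore at most
\[
1-2+\frac{16}{8^2}+\frac{240}{8^3}+\sum_{k\ge1}\sum_{m\ge k+3}8^{-m}<0.
\]
So $\mathcal A$ has infinite dimension.

Let $\mathcal A_\Z$ be the subring of $\mathcal A$ generated by $1$ and the $x_i$. It contains $G$, and each of its homogeneous components is a lattice in the corresponding component of $\mathcal A$. Take the prime $p=227>15^2$. Then $\mathcal A_\Z/p\mathcal A_\Z$ has infinite dimension over $\mathbb F_p$, and it is spanned by the image $\bar G$ of $G$. So $\bar G$ is infinite.

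The generators $1+x_i$ of $\bar G$ have order $p$. Any two of them generate a group of class at most $2$, because every monomial of degree $3$ in two of the variables lies in $J_0$. By Theorem~\ref{t:EJ}, $\bar G$ has property (T). An infinite group with property (T) is not amenable, so neither is $G$.
\end{proof}

Two parts of the problems in~\cite{BGKM} remain open beyond the classes treated here. First, Theorem~\ref{t:products}(b) uses the classification.

\begin{Question}
Is $G\times\Z$ fully left-orderable for every fully left-orderable group $G$?
\end{Question}

Second, Problem~2.16 of~\cite{BGKM} asks for a simple fully left-orderable group. By Proposition~\ref{p:tame}, such a group cannot be elementary amenable or linear, since its derived subgroup would then be locally nilpotent. A positive answer to the following question would also exclude finitely generated examples.

\begin{Question}
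Is every fully left-orderable group locally indicable?
\end{Question}

\end{document}
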